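\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hex}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Rees}{\mathcal R}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}

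\begin{document}

\title[Blowup algebras beyond the projection property]{Blowup algebras of Ferrers diagrams beyond the projection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Shen proved that the toric ring of a three-dimensional Ferrers diagram with the projection property is a Koszul Cohen--Macaulay normal domain. We obtain this conclusion for the toric ring and the Rees algebra under a weaker hypothesis, which cannot be relaxed further as a condition on pairs of layers, and we extend it to all dimensions. We also characterize, by two excluded minors, the three-dimensional diagrams whose toric ideal has a quadratic lexicographic Gr\"obner basis. Finally, we show that in general the two algebras are neither normal nor Cohen--Macaulay, which answers a question of Lin and Shen.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal generated by monomials of one degree in a polynomial ring $R$ over a field $\KK$. The Rees algebra $\Rees(I)=R[It]$ and the special fiber ring $\F(I)=\Rees(I)\otimes_R\KK$ are the coordinate rings of the graph and of the image of the corresponding monomial map. Both are defined by binomials, but these binomials are usually hard to list. The most favorable case is that of a quadratic Gr\"obner basis with squarefree leading terms, since the algebra is then Koszul, normal and Cohen--Macaulay.

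Ferrers diagrams are a natural place to look for such bases. In dimension two, the blowup algebras are well understood through the work of Corso and Nagel \cite{CN} and of Corso, Nagel, Petrovi\'c and Yuen \cite{CNPY}. A three-dimensional Ferrers diagram $\D$ gives the ideal $I_\D=(x_iy_jz_k:(i,j,k)\in\D)$, and here Lin and Shen \cite{LS18} found that $\F(I_\D)$ need not be Koszul. They introduced the \emph{projection property}, which says that for $i<i'$,
\[
(i',j',1),\ (i',1,k)\in\D\quad\Longrightarrow\quad(i,j',k)\in\D.
\]
Under this hypothesis, they showed that the toric ideal has a quadratic lexicographic Gr\"obner basis, that $\F(I_\D)$ is a Koszul Cohen--Macaulay normal domain, and that $\Rees(I_\D)$ is Koszul \cite[Theorems 6.1 and 6.5]{LS18}. In \cite{LS25} they treated multi-Rees algebras of \emph{standardizable} diagrams of any dimension. For three-dimensional diagrams, standardizability is more restrictive than the projection property. To our knowledge, these are the most general results available.

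The purpose of this paper is to enlarge both classes, and to see how far one can go. Our main hypothesis is the \emph{weak projection property}: if $i<i'$ and $\D$ contains $(i,j,k)$, $(i,j',k')$, $(i',j',1)$ and $(i',1,k)$, then
\[
(i,j',k)\in\D\quad\text{or}\quad(i',j,k)\in\D\quad\text{or}\quad(i',j',k')\in\D.
\]
The projection property always demands the first alternative. We prove that the weak projection property makes both $\F(I_\D)$ and $\Rees(I_\D)$ Koszul Cohen--Macaulay normal domains, and that no weaker minor-closed condition on pairs of layers does so. The same conclusion holds for every three-dimensional diagram with at most five maximal points, and the number five is sharp.

These results require a change of monomial order. Indeed, we show that the lexicographic order of \cite{LS18} gives a quadratic Gr\"obner basis if and only if $\D$ avoids two explicit minors. The resulting class lies strictly between those defined by the two projection properties. We use instead a reverse lexicographic order adapted to the diagram, built by removing one layer at a time. The connection between linear quotients of the variables and reverse lexicographic Gr\"obner bases comes from the theory of Koszul filtrations and Gr\"obner flags \cite{CTV,CRV,EHH}. Our contribution here is to find layers for which the colon ideals can be controlled. None of the proofs uses a computer.

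Some hypothesis on the diagram is needed for each of the three ring-theoretic properties. Lin and Shen asked in \cite[Question 6.6]{LS18} whether the toric ideal is always generated in degree at most three, and whether the blowup algebras are always normal or Cohen--Macaulay. Generators of arbitrarily large degree are reported in \cite[Section 2]{LS23}. We answer the remaining parts negatively. We also give a diagram whose toric ring is quadratic but not Koszul. A classification of all diagrams with a Koszul toric ring remains open.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:shell} we explain how to build quadratic Gr\"obner bases layer by layer (Theorem \ref{thm:peel}). Section \ref{sec:weak} applies this to the weak projection property (Theorem \ref{thm:weak}) and proves its optimality (Proposition \ref{prop:optimal}). The lexicographic order is settled in Section \ref{sec:lex} (Theorem \ref{thm:lex}), and the counterexamples appear in Section \ref{sec:counter}. In the last section we collect the consequences for blowup algebras (Theorems \ref{thm:main} and \ref{thm:main-n}).

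\section{Preliminaries}\label{sec:prelim}

The field $\KK$ is arbitrary, and $[a]=\{1,\dots,a\}$. We order $\ZZ_+^n$ componentwise, write $\vee$ and $\wedge$ for the componentwise maximum and minimum, and put $|\bu|=u_1+\dots+u_n$.

An \emph{$n$-dimensional Ferrers diagram} is a finite nonempty set $\D\subset\ZZ_+^n$ such that $\bu\le\bv\in\D$ implies $\bu\in\D$. The smallest such diagram containing $\bv_1,\dots,\bv_m$ is denoted by $\gen{\bv_1,\dots,\bv_m}$. A \emph{layer} of $\D$ is a nonempty set of the form $\{\bu\in\D:u_d=i\}$. It is \emph{rectangular} if it has a greatest element.

Let $R$ be the polynomial ring with one variable $x_{d,i}$ for each such pair $(d,i)$, and put
\[
f_\bu=x_{1,u_1}\cdots x_{n,u_n},\qquad I_\D=(f_\bu:\bu\in\D).
\]
We identify $\F(I_\D)$ with $\KK[f_\bu:\bu\in\D]$. The \emph{toric ideal} $J_\D\subset\KK[T_\bu:\bu\in\D]$ is the kernel of the map $T_\bu\mapsto f_\bu$. When $n=3$, we call the directions $x,y,z$ and the variables $x_i,y_j,z_k$, and we abbreviate a point such as $(1,2,3)$ to $123$.

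A monomial in the $T_\bu$ is regarded as a multiset of points. Two monomials are \emph{equivalent}, written $M\sim M'$, if $M-M'\in J_\D$. This means that they have the same number of points in every layer. The basic example is a \emph{switch}, which exchanges the $d$-th coordinates of two points $\bu$ and $\bv$. If $u_d<v_d$, the switch lowers $\bv$, so it stays within $\D$ as soon as the raised copy of $\bu$ lies in $\D$. For $n=3$, the quadratic binomials of $J_\D$ are exactly those given by switches, and they are called the \emph{$2$-minors} of $\D$ \cite[Lemma 2.11]{LS18}.

A monomial order is a \emph{quadratic order} for $\D$ if $J_\D$ has a Gr\"obner basis of quadratic binomials in this order. The leading terms are then squarefree, since $T_\bu^2$ is equivalent only to itself. We use the following standard facts.

\begin{Lemma}\label{lem:standard}
Let $J$ be the kernel of a monomial map from a polynomial ring $S$, and assume that $J$ is homogeneous.
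\begin{enumerate}[\rm(a)]
\item The ideal $J$ is spanned by differences of monomials with the same image \cite[Lemma 4.1]{St}. Hence a set of binomials in $J$ is a Gr\"obner basis if and only if the monomials divisible by none of its leading terms have distinct images.
\item If an initial ideal of $J$ is generated by squarefree quadratic monomials, then $S/J$ is Koszul \cite[Theorem 6.7]{EH}, normal \cite[Proposition 13.15]{St} and Cohen--Macaulay \cite{Ho}.
\end{enumerate}
\end{Lemma}

\begin{Definition}
A \emph{minor} of $\D$ is a nonempty set $\D\cap(A_1\times\dots\times A_n)$, viewed as a Ferrers diagram by renumbering each $A_d\subset\ZZ_+$ increasingly as $1,2,\dots$. The directions are not permuted.
\end{Definition}

If all points of a monomial lie in a minor, so do all points of any equivalent monomial. Thus quadratic generation of $J_\D$ passes to minors, and a quadratic order restricts to a quadratic order on each minor; compare \cite[Proposition 2.8]{LS18}.

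\begin{Example}\label{ex:hex}
Let
\[
\Hex=\gen{123,132,213,231,312,321},\qquad\Hex^+=\Hex\cup\{222\}.
\]
The first diagram is \cite[Example 2.4]{LS18}. In either diagram every point has $|\bu|\le6$. So a monomial equivalent to $T_{123}T_{231}T_{312}$ involves only points with $|\bu|=6$. It cannot involve $222$, since its other points would then have three odd coordinates. The only other such monomial is therefore $T_{132}T_{213}T_{321}$. These two monomials are coprime, so neither $J_\Hex$ nor $J_{\Hex^+}$ is generated by quadrics. In particular, the toric rings are not Koszul.
\end{Example}

\section{Shellable layers}\label{sec:shell}

In this section we give two ways of constructing a quadratic order from quadratic orders for smaller diagrams. Both work in any dimension.

\begin{Definition}
Let $\bp_1,\dots,\bp_N$ be a list of the points of a layer $L$ of $\D$. A layer $L'$ \emph{advances} $\bp_s$ if $\bp_s\notin L'$ and, for every $\bv\in L'$, there are $q<s$ and $\bv'\in\D$ with
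\[
T_{\bp_s}T_\bv\sim T_{\bp_q}T_{\bv'}.
\]
The list is a \emph{shelling} if, whenever $r<s$, the point $\bp_r$ lies in a layer that advances $\bp_s$. The diagram $\D$ is \emph{peelable} if it has a layer $L$ with a shelling such that $\D\setminus L$ is empty or is a peelable minor.
\end{Definition}

\begin{Theorem}\label{thm:peel}
A peelable Ferrers diagram has a quadratic order which is graded reverse lexicographic.
\end{Theorem}

\begin{proof}
Let $\bp_1,\dots,\bp_N$ be a shelling of a layer $L$ as in the definition. By induction, the variables of $\D\setminus L$ can be ordered so that the graded reverse lexicographic order is quadratic. Place $T_{\bp_1}<\dots<T_{\bp_N}$ below all these variables.

Let $M>M'$ be equivalent monomials. We must show that $M$ is divisible by the leading term of a quadratic binomial of $J_\D$, and we may assume that $M$ and $M'$ are coprime. If they have no point in $L$, the induction hypothesis applies.

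Otherwise, let $\bp_s$ and $\bp_r$ be the first points of the shelling that occur in $M$ and in $M'$ respectively. Since the monomials are coprime and $M>M'$, we have $r<s$. Choose a layer $L'$ that contains $\bp_r$ and advances $\bp_s$. As $M\sim M'$, the monomial $M$ has a point $\bv\in L'$, and $\bv\ne\bp_s$. Then $T_{\bp_s}T_\bv$ divides $M$ and is equivalent to some $T_{\bp_q}T_{\bv'}$ with $q<s$. It is the larger of these two monomials, because it involves none of $\bp_1,\dots,\bp_{s-1}$.
\end{proof}

\begin{Lemma}\label{lem:rect}
Every rectangular layer has a shelling.
\end{Lemma}

\begin{proof}
List its points so that $|\bp|$ weakly decreases. If $\bq$ precedes $\bp$, then $q_d>p_d$ for some $d$. Let $L'$ be the layer $\{\bv:v_d=q_d\}$, which contains $\bq$ but not $\bp$. Switching the $d$-th coordinates of $\bp$ and any $\bv\in L'$ raises $\bp$ to a point that still lies in the rectangular layer, and this point precedes $\bp$. Hence $L'$ advances $\bp$.
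\end{proof}

Rectangular layers already yield two classes that are symmetric in the three directions.

\begin{Proposition}\label{prop:five}
A three-dimensional Ferrers diagram $\D$ is peelable in each of the following cases.
\begin{enumerate}[\rm(a)]
\item It has at most five maximal points.
\item Every minor of $\D$ that lies between $\Hex$ and $[3]^3$ contains one of $133$, $313$, $331$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Both conditions pass to minors, so it suffices to find a rectangular layer. Suppose that there is none, and let $[a]\times[b]\times[c]$ be the smallest box containing $\D$. Since the layers $x=1$, $y=1$ and $z=1$ are not rectangular,
\begin{equation}\label{eq:out}
(1,b,c),\ (a,1,c),\ (a,b,1)\notin\D.
\end{equation}
Thus the layers $x=a$, $y=b$ and $z=c$ are pairwise disjoint. Each has at least two maximal points, and these are maximal in $\D$. So (a) fails.

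A two-dimensional Ferrers diagram that is not a rectangle contains $(1,2)$ and $(2,1)$. Hence $\D$ contains
\[
(1,2,c),\ (2,1,c),\ (1,b,2),\ (2,b,1),\ (a,1,2),\ (a,2,1).
\]
By \eqref{eq:out} we have $a,b,c\ge3$, and the minor on $\{1,2,a\}\times\{1,2,b\}\times\{1,2,c\}$ violates (b).
\end{proof}

The diagram $\Hex$ shows that five cannot be replaced by six. Condition (b) holds, for instance, whenever $\D$ has at most two layers in some direction.

\begin{Example}
According to \cite[Example 3.4]{LS25}, the lexicographic order is not quadratic for the four-dimensional diagram $\gen{1344,1433,2144,2233,3133,3222}$. Keeping the original coordinates, delete in turn the layers
\[
u_2=4,\quad u_2=3,\quad u_1=1,\quad u_4=4,\quad u_3=4,\quad u_1=2,\quad u_4=3,\quad u_3=3.
\]
Each is rectangular when it is deleted, and a box remains. So this diagram does have a quadratic order.
\end{Example}

The second construction raises the dimension. It adapts the sorting of coordinates used in \cite{LS25}.

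\begin{Proposition}\label{prop:stack}
Let $\D$ be a Ferrers diagram of dimension $n\ge2$, and put $\D_i=\{\bu\in\ZZ_+^{n-1}:(i,\bu)\in\D\}$. Suppose that $\bu\vee\bv\in\D_i$ whenever $\bu\in\D_i$, $\bv\in\D_{i'}$ and $i<i'$. If every nonempty $\D_i$ has a quadratic order, then so does $\D$.
\end{Proposition}

\begin{proof}
Give $T_{(i,\bu)}$ the weight $i|\bu|$. Compare monomials by weight, and break ties by a product of the given orders. Take the quadratic Gr\"obner bases of the layers $\D_i$, together with the binomials
\[
T_{(i,\bu)}T_{(i',\bv)}-T_{(i,\bu\vee\bv)}T_{(i',\bu\wedge\bv)}\qquad(i<i',\ \bv\not\le\bu).
\]
The former keep their leading terms. In the latter, the first term is heavier by $(i'-i)(|\bu\vee\bv|-|\bu|)>0$.

Let $M$ be divisible by none of these leading terms. Then $\bu\ge\bv$ for all points $(i,\bu)$ and $(i',\bv)$ of $M$ with $i<i'$. So, in each of the last $n-1$ directions, the largest coordinates occurring in $M$ belong to its part in $\D_1$, the next largest to its part in $\D_2$, and so on. The image of $M$ therefore determines the image of each part. This in turn determines the part, which is a standard monomial for $\D_i$. Now apply Lemma \ref{lem:standard}(a).
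\end{proof}

\section{Weak projection property}\label{sec:weak}

We now turn to diagrams that may have no rectangular layer. In this section and the next two, all diagrams are three-dimensional.

\begin{Definition}\label{def:weak}
A Ferrers diagram $\D$ has the \emph{weak projection property} if, whenever $i<i'$ and
\[
(i,j,k),\ (i,j',k'),\ (i',j',1),\ (i',1,k)\in\D,
\]
at least one of $(i,j',k)$, $(i',j,k)$ and $(i',j',k')$ belongs to $\D$.
\end{Definition}

This property follows from the projection property. It passes to minors, and it is unchanged when the $y$- and $z$-directions are interchanged. It has content only when $j<j'$ and $k>k'$, since otherwise $(i,j',k)\in\D$.

\begin{Example}\label{ex:weak}
\begin{enumerate}[(a)]
\item For arbitrary two-dimensional Ferrers diagrams $\lambda,\mu,\nu$, the diagram
\[
\{(i,j,k):(i,j)\in\lambda,\ (i,k)\in\mu,\ (j,k)\in\nu\}
\]
has the weak projection property, because $(i',j,k)$ belongs to it when $j<j'$. A special case is defined by $i+j,\,i+k,\,j+k\le5$. This symmetric diagram contains $231$ and $213$ but not $133$. It fails the projection property for every permutation of the directions, and it satisfies neither condition of Proposition \ref{prop:five}.
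\item Let $\nu$ be any two-dimensional Ferrers diagram, and let $\bv_1\ge\dots\ge\bv_a$ in $\ZZ_+^2$. The diagram whose layer $x=i$ is $\nu\cup\gen{\bv_i}$ for $i\in[a]$ has the weak projection property. Indeed, either one of $(j,k)$ and $(j',k')$ lies in $\nu$, or $(j',k)\le\bv_i$.
\end{enumerate}
\end{Example}

\begin{Theorem}\label{thm:weak}
A Ferrers diagram with the weak projection property is peelable.
\end{Theorem}

\begin{proof}
Since the property passes to minors, it suffices to find one layer with a shelling. Let $[a]\times[b]\times[c]$ be the smallest box containing $\D$. After interchanging $y$ and $z$ if necessary, we may assume that
\begin{equation}\label{eq:dies}
\max\{i:(i,1,c)\in\D\}\le\max\{i:(i,b,1)\in\D\}.
\end{equation}
We construct a shelling of the layer $z=c$. For $(i,1,c)\in\D$, put $\beta(i)=\max\{j:(i,j,c)\in\D\}$. List the points $(i,j,c)$ so that the triples $(\beta(i),i,j)$ decrease lexicographically. Suppose that $\bq=(i,j,c)$ precedes $\bp=(i',j',c)$. There are three cases.
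\begin{enumerate}[(a)]
\item Suppose that $i=i'$ and $j>j'$. Switching $y$-coordinates with any point of the layer $y=j$ raises $\bp$ to $\bq$. So this layer advances $\bp$.

\item Suppose that $\beta(i)=\beta(i')$ and $i>i'$. Then $(i,j',c)$ lies in $\D$ and precedes $\bp$. Switching $x$-coordinates with any point of the layer $x=i$ raises $\bp$ to $(i,j',c)$. So this layer advances $\bp$.

\item Suppose that $\beta(i)>\beta(i')$, so that $i<i'$. We claim that the layer $x=i$ advances $\bp$. Take any $\bv=(i,s,t)\in\D$. We have $(i',1,c)\in\D$, and hence $(i',s,1)\in\D$ by \eqref{eq:dies}. Apply the weak projection property to the points $(i,\beta(i),c)$ and $(i,s,t)$. Since $(i',\beta(i),c)\notin\D$, we get $(i,s,c)\in\D$ or $(i',s,t)\in\D$. Accordingly,
\[
T_\bp T_\bv\sim T_{(i,s,c)}T_{(i',j',t)}
\qquad\text{or}\qquad
T_\bp T_\bv\sim T_{(i,j',c)}T_{(i',s,t)}.
\]
In either case, the first point on the right precedes $\bp$, because $\beta(i)>\beta(i')$.
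\end{enumerate}
In each case, $\bq$ lies in a layer that advances $\bp$.
\end{proof}

Like the projection property, the weak projection property compares only two $x$-layers at a time. We finish the section by showing that it cannot be weakened within this framework. Let
\[
\E=\gen{123,132,213,231},\qquad\E^+=\E\cup\{222\}.
\]
These are the first two $x$-layers of $\Hex$ and of $\Hex^+$ respectively.

\begin{Proposition}\label{prop:optimal}
\begin{enumerate}[\rm(a)]
\item A Ferrers diagram has the weak projection property if and only if neither $\E$ nor $\E^+$ is a minor of it.
\item Let $\mathfrak C$ be a minor-closed class of diagrams with at most two $x$-layers. Suppose that $\mathfrak C$ properly contains the class of those with the weak projection property. Then there is a diagram $\D$ such that all its minors with at most two $x$-layers belong to $\mathfrak C$, but $\F(I_\D)$ is not Koszul.
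\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The points $123$ and $132$ show that $\E$ and $\E^+$ fail the property. Conversely, suppose that Definition \ref{def:weak} fails for certain indices. Then $j<j'$ and $k'<k$. Moreover, $j>1$ because $(i',j,k)\notin\D$, and $k'>1$ because $(i',j',k')\notin\D$. The minor on $\{i,i'\}\times\{1,j,j'\}\times\{1,k',k\}$ contains $\E$ and none of $133$, $223$, $232$. It is therefore $\E$ or $\E^+$.

(b) By (a), the class $\mathfrak C$ contains $\E$ or $\E^+$. Take $\D=\Hex$ or $\D=\Hex^+$ accordingly. The minor formed by its first two $x$-layers is in $\mathfrak C$. The minors formed by the other two pairs of $x$-layers lie in $[2]\times[3]\times[3]$ and do not contain $213$. By (a) they have the weak projection property, so they are in $\mathfrak C$ too. Example \ref{ex:hex} completes the proof.
\end{proof}

\section{Lexicographically quadratic diagrams}\label{sec:lex}

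Order the variables so that $T_\bu>T_\bv$ when $\bu$ precedes $\bv$ lexicographically. Following \cite{LS18}, we call $\D$ \emph{lexicographically quadratic} if the induced lexicographic monomial order is quadratic for $\D$. The projection property is sufficient for this, but not necessary \cite[Example 2.16]{LS18}. The exact condition is as follows.

\begin{Theorem}\label{thm:lex}
A three-dimensional Ferrers diagram is lexicographically quadratic if and only if neither of
\[
\PP_1=\gen{122,212,231},\qquad\PP_2=\gen{122,213,321}
\]
is a minor of it.
\end{Theorem}

\begin{proof}
For necessity, it suffices to treat $\PP_1$ and $\PP_2$ themselves. Their toric ideals contain, respectively,
\[
T_{122}T_{211}T_{231}-T_{131}T_{212}T_{221}
\qquad\text{and}\qquad
T_{113}T_{212}T_{321}-T_{122}T_{213}T_{311},
\]
with the leading terms written first. In $\PP_1$, the other monomials equivalent to $T_{122}T_{211}$ are $T_{121}T_{212}$ and $T_{112}T_{221}$, and both are larger. In $\PP_2$, the only other monomial equivalent to $T_{113}T_{212}$ is the larger $T_{112}T_{213}$. Each of the four remaining quadratic divisors of the leading terms is equivalent only to itself. So both initial ideals have a minimal generator of degree three.

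For sufficiency, assume that $\D$ has neither minor. We recognize these minors as follows. The only Ferrers diagram in $[2]\times[3]\times[2]$ that contains $\PP_1$ and omits $132$ and $222$ is $\PP_1$. The only one in $[3]\times[2]\times[3]$ that contains $\PP_2$ and omits $123$, $222$ and $312$ is $\PP_2$.

Call a monomial \emph{reduced} if it has no quadratic divisor in $\ini(J_\D)$. Two points $(i,j,k)$ and $(i',j',k')$ of a reduced monomial satisfy the following conditions.
\begin{enumerate}[(R1)]
\item If $i=i'$ and $j<j'$, then $k\ge k'$.
\item If $i<i'$ and $k<k'$, then $(i,j,k')\notin\D$.
\item If $i<i'$ and $j<j'$, then $(i,j',k)\notin\D$ and $(i',1,k)\notin\D$.
\end{enumerate}
Indeed, if (R1), (R2) or the first assertion of (R3) failed, a switch would produce two points that both come lexicographically after $(i,j,k)$. In the situation of (R3), the same argument with an $x$-switch gives $(i',j,k)\notin\D$. If we had $(i',1,k)\in\D$, then $j,k>1$ and the minor on $\{i,i'\}\times\{1,j,j'\}\times\{1,k\}$ would be $\PP_1$. This proves (R3).

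By Lemma \ref{lem:standard}(a), it remains to show that equivalent reduced monomials $M$ and $M'$ are equal. Suppose not. After cancellation, we may assume that they are coprime. Let $i_0$ be the smallest $x$-coordinate occurring in them. By (R1), the points of $M$ in the layer $x=i_0$ can be listed as $(i_0,j_s,k_s)$, $s\in[q]$, with
\[
j_1\ge\dots\ge j_q,\qquad k_1\le\dots\le k_q.
\]
List those of $M'$ in the same way as $(i_0,j'_s,k'_s)$, $s\in[q]$.

\medskip
\noindent\textbf{First case: $j_s=j'_s$ for all $s$.}
By coprimality and symmetry, we may assume that $k_q<k'_q$. Then $M$ has a point with $z=k'_q$ and $x>i_0$. Since $(i_0,j_q,k'_q)\in\D$, this contradicts (R2).

\medskip
\noindent\textbf{Second case: $j_s\ne j'_s$ for some $s$.}
Take the least such $s$. By symmetry, assume that $j_s<j'_s$, and put $\beta=j'_s$. In the layer $x=i_0$, the monomial $M$ has fewer points with $y=\beta$ than $M'$ does. So $M$ has a point $\bv_0$ with $y=\beta$ and $x>i_0$. Among the points of $M$ with $y\ge\beta$ and $x>i_0$, choose $\bv_1$ with the smallest $x$-coordinate, say $i_1$. Applying (R3) with $\bv_0$ and with $\bv_1$, we find that every point $(i,j,k)$ of $M$ with $i<i_1$ and $j<\beta$ satisfies
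\begin{equation}\label{eq:star}
(i,\beta,k)\notin\D\qquad\text{and}\qquad(i_1,1,k)\notin\D.
\end{equation}

Let $\gamma$ be the least positive integer such that $(i_0,\beta,\gamma)\notin\D$ and $(i_1,1,\gamma)\notin\D$. By \eqref{eq:star} we have $\gamma\le k_s$, so $(i_0,1,\gamma)\in\D$. Put $i_2=\max\{i:(i,1,\gamma)\in\D\}$. Then $i_0\le i_2<i_1$.

We claim that every point $(i,j,k)$ of $M$ with $i\le i_2$ has $j\ge\beta$ or $k\ge\gamma$. Otherwise \eqref{eq:star} applies, and the minimality of $\gamma$ gives $(i_0,\beta,k)\in\D$. It follows from \eqref{eq:star} that $i>i_0$ and $k>1$. Consider the minor on
\[
\{i_0,i,i_1\}\times\{1,\beta\}\times\{1,k,\gamma\}.
\]
It contains $(i_0,\beta,k)$, $(i,1,\gamma)$ and $(i_1,\beta,1)$, and it omits $(i_0,\beta,\gamma)$, $(i,\beta,k)$ and $(i_1,1,k)$. So it is $\PP_2$, a contradiction. This proves the claim.

Now count points with multiplicity. The number $A$ of points with $x\le i_2$ and the number $B$ of points with $z\ge\gamma$ are the same for $M$ and $M'$. In either monomial, a point with $z\ge\gamma$ has $x\le i_2$ and $y<\beta$. By the choice of $i_1$, the monomial $M$ has exactly $s-1$ points with $x\le i_2$ and $y\ge\beta$. Hence the claim gives $A=B+s-1$. But $M'$ has at least $s$ such points, so $A\ge B+s$. This contradiction completes the proof.
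\end{proof}

\begin{Remark}
Both $\PP_1$ and $\PP_2$ fail the projection property, and deleting the layer $z=2$ from $\E$ or $\E^+$ gives $\PP_1$. Thus
\[
\text{projection}\ \Longrightarrow\ \text{lexicographically quadratic}\ \Longrightarrow\ \text{weak projection}.
\]
Both implications are strict. A minor of a diagram in Example \ref{ex:weak}(a) that contains $122$, $212$ and $221$ also contains $222$, so all those diagrams are lexicographically quadratic. On the other hand, $\PP_1$ has the weak projection property by Proposition \ref{prop:optimal}(a).
\end{Remark}

\section{Counterexamples}\label{sec:counter}

This section shows what can go wrong for an arbitrary diagram. We begin with the questions on normality and Cohen--Macaulayness in \cite[Question 6.6]{LS18}. Similar behavior is known for strongly stable ideals; see the introduction of \cite{DFMSS}.

\begin{Theorem}\label{thm:nonCM}
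Let
\[
\D=\gen{144,\,153,\,243,\,252,\,342,\,351,\,424,\,433,\,514,\,523,\,613,\,631}.
\]
Then neither $\F(I_\D)$ nor $\Rees(I_\D)$ satisfies Serre's condition $(S_2)$. In particular, neither is normal and neither is Cohen--Macaulay.
\end{Theorem}

\begin{proof}
Write $F=\F(I_\D)$ and
\[
w=x_2x_3x_4x_5x_6\cdot y_1y_2y_3y_4y_5\cdot z_1z_2z_3^2z_4.
\]
We first show that $w\notin F$. Give $(i,j,k)$ the weight $i+j+k$ if $j\le3$, and $i+j+k+1$ if $j\ge4$. The twelve listed points have weight $10$, and all other points of $\D$ have smaller weight. A factorization of $w$ would consist of five points of total weight $50$, so it would use only listed points. If it uses $613$, then it must use $523$ and $433$, since $y_1$ and $y_2$ occur only once. Then $z_3^3$ divides $w$, which is false. If it uses $631$, then it must use $424$ and $514$, since $y_3$ and $y_2$ occur only once. Then $z_4^2$ divides $w$, which is false too.

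On the other hand,
\begin{align*}
wf_{153}&=f_{144}f_{252}f_{351}f_{433}f_{523}f_{613},\\
wf_{144}&=f_{153}f_{243}f_{342}f_{424}f_{514}f_{631},\\
wf_{211}&=f_{213}f_{251}f_{342}f_{423}f_{514}f_{631},\\
wx_1&=x_2\,f_{153}f_{342}f_{423}f_{514}f_{631}.
\end{align*}
If $wf_\bv\in F$ and $\bu\le\bv$, then $wf_\bu\in F$, as one sees by lowering coordinates in a factorization. Every point of the layer $x=1$ lies below $144$ or $153$. Hence the ideal $\{g\in F:gw\in F\}$ contains the nonzero prime $x_1R\cap F$. It also contains $f_{211}$, which is outside that prime. So it is contained in no prime of height one. Consequently, $w$ lies in every localization of $F$ at a prime of height one. A Noetherian domain satisfying $(S_2)$ is the intersection of these localizations, so $F$ fails $(S_2)$.

For the Rees algebra, use $wt^5$. As $w$ has degree $15$ and $w\notin F$, we have $wt^5\notin\Rees(I_\D)$. The prime $x_1R[t]\cap\Rees(I_\D)$ is generated by $x_1$ and the $f_\bu t$ with $\bu$ in the layer $x=1$. By the identities above, this prime and the element $f_{211}t$ multiply $wt^5$ into $\Rees(I_\D)$. We conclude as before.
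\end{proof}

Next we show that Koszulness is not decided by the degrees of the generators of $J_\D$. In particular, excluding the minors $\Hex$ and $\Hex^+$ is not sufficient.

\begin{Theorem}\label{thm:nonKoszul}
Let $\D=\gen{124,214,133,232,313,331,412,421}$. Then $J_\D$ is generated by quadrics, but $F=\F(I_\D)$ is not Koszul.
\end{Theorem}

\begin{proof}
Suppose that there are equivalent monomials $M$ and $M'$ that are not congruent modulo the ideal generated by the $2$-minors. Choose them of least degree. Call a point \emph{red} if it occurs in a monomial congruent to $M$, and \emph{blue} if it occurs in one congruent to $M'$. By minimality, no point has both colors. A layer containing a colored point contains points of both colors. Moreover, a red point $\bu$ and a blue point $\bv$ have no common upper bound in $\D$. Otherwise switches would raise each of them to $\bu\vee\bv$, one coordinate at a time, and this point would have both colors.

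The minor $z\le3$ is peelable, since its layer $x=1$ is rectangular and five maximal points remain after deleting that layer. So the layer $z=4$ contains colored points. Up to exchanging the colors, $124$ is red and $214$ is blue. We now deduce the following in turn.
\begin{itemize}
\item A red point with $x=2$ is not below $214$, so it is below $232$.
\item A blue point with $x=1$ is below neither $124$ nor $232$, so it is $133$.
\item A red point with $z=3$ is below neither $133$ nor $214$, so it is $313$.
\item A blue point with $y=2$ is below neither $124$ nor $232$, so it is below $421$.
\item A red point with $z=1$ is not below $421$, so it is below $331$.
\end{itemize}
The layer $x=3$ contains the red point $313$, and hence a blue point. That blue point lies below $313$ or $331$, a contradiction. Thus $J_\D$ is generated by quadrics.

Now suppose that $F$ is Koszul. For a layer $L$, let $P_L=(f_\bu:\bu\in L)\subset F$. Then $F/P_L$ is a graded algebra retract of $F$. A graded algebra retract of a Koszul algebra has a linear resolution over that algebra \cite[Proposition 1.4]{OHH}. Hence $\reg_F(F/P_L)=0$, where $\reg_F$ denotes regularity over $F$. Put $N=(f_{124},f_{114})$ and $C=N:f_{214}$. A $y$-switch shows that $(f_{124}):f_{114}=P_{y=2}$. We obtain exact sequences
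\begin{gather*}
0\to F(-1)\to N\to(F/P_{y=2})(-1)\to0,\\
0\to N\to P_{z=4}\to(F/C)(-1)\to0.
\end{gather*}
They give $\reg_FN=1$ and then $\reg_F(F/C)=0$. Thus the multigraded ideal $C$ is generated by the $f_\bv$ that it contains, and its first syzygies are linear.

We have $f_{132},f_{123}\in C$, because $f_{214}f_{132}=f_{114}f_{232}$ and $f_{214}f_{123}=f_{124}f_{213}$. If $f_\bv\in C$, then $\bv$ lies in the layer $x=1$. Also $f_{133}\notin C$, since $233\notin\D$. The monomial $m=x_1x_3x_4\,y_1y_2y_3\,z_1z_2z_3$ has exactly four factorizations:
\[
f_{132}f_{313}f_{421},\qquad f_{133}f_{312}f_{421},\qquad f_{133}f_{321}f_{412},\qquad f_{123}f_{331}f_{412}.
\]
Let $e_\bv$ be the basis element corresponding to a generator $f_\bv$ of $C$. In multidegree $m$, the syzygies of $C$ are spanned by the single element
\[
f_{313}f_{421}\,e_{132}-f_{331}f_{412}\,e_{123}.
\]
It must therefore be the product of some $f_\bu$ and a linear syzygy. Then $f_\bu$ divides both coefficients in $F$, which the list of factorizations rules out. So $F$ is not Koszul.
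\end{proof}

\section{Blowup algebras}\label{sec:blowup}

We can now prove the main theorems. As in \cite{LS25}, we include for each $r\ge1$ the multi-Rees algebra and its special fiber,
\[
\Rees(I_\D^{\oplus r})=R[I_\D t_1,\dots,I_\D t_r],\qquad
\F(I_\D^{\oplus r})\cong\KK[f_\bu t_s:\bu\in\D,\ s\in[r]].
\]
They are presented by $T_{\bu,s}\mapsto f_\bu t_s$, and $r=1$ gives $\Rees(I_\D)$ and $\F(I_\D)$. One says that $I_\D^{\oplus r}$ is of \emph{fiber type} if the presentation ideal of the first algebra is generated by that of the second, together with relations linear in the $T$-variables.

The passage from the special fiber to the Rees algebra is due to Herzog, Hibi and Vladoiu \cite[Theorem 5.1]{HHV} for $r=1$, and was extended in \cite[Theorem 2.5]{LS25}. We include a direct proof of the form that we need.

\begin{Lemma}\label{lem:rees}
Suppose that an $n$-dimensional Ferrers diagram $\D$ has a quadratic order. Then the presentation ideals of $\F(I_\D^{\oplus r})$ and $\Rees(I_\D^{\oplus r})$ have quadratic Gr\"obner bases with squarefree leading terms, and $I_\D^{\oplus r}$ is of fiber type.
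\end{Lemma}

\begin{proof}
Let $G$ be a Gr\"obner basis of $J_\D$ consisting of quadratic binomials, written with their leading terms first. Fix an injection $\rho:\D\to\ZZ_+$. Compare monomials of $R[T_{\bu,s}]$ first by the sum of $|\bu|$ over their factors $T_{\bu,s}$. Next compare their images under $T_{\bu,s}\mapsto T_\bu$, $x_{d,i}\mapsto1$ in the quadratic order. Then compare the sums of $\rho(\bu)s$, and break the remaining ties by any monomial order. The following relations have their leading terms first:
\begin{enumerate}[(i)]
\item $x_{d,i}T_{\bu,s}-x_{d,u_d}T_{\bu',s}$, where $i<u_d$ and $\bu'$ is $\bu$ with $u_d$ replaced by $i$;
\item $T_{\bu,s}T_{\bv,s'}-T_{\bu',s}T_{\bv',s'}$, where $T_\bu T_\bv-T_{\bu'}T_{\bv'}\in G$ and $s,s'\in[r]$;
\item $T_{\bu,s}T_{\bv,s'}-T_{\bu,s'}T_{\bv,s}$, where $\rho(\bu)<\rho(\bv)$ and $s<s'$.
\end{enumerate}
Let $M$ be divisible by none of these leading terms. Its image determines the number $m$ of its $T$-factors and the multiset of their labels $s$. By (i), in each direction the $T$-factors account for the $m$ smallest indices in the image, counted with multiplicity. This determines the factor of $M$ in $R$, as well as the product of the $f_\bu$. By (ii), the multiset of points $\bu$ is then determined. By (iii), so is the assignment of labels to points.

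By Lemma \ref{lem:standard}(a), the relations (i)--(iii) form a Gr\"obner basis for the multi-Rees algebra, and (ii)--(iii) form one for its special fiber. All leading terms are squarefree, and the relations (i) are linear in the $T$-variables.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $\D$ be a three-dimensional Ferrers diagram. Suppose that $\D$ has the weak projection property after some permutation of the directions, or that it satisfies one of the conditions of Proposition \ref{prop:five}. Then the $2$-minors of $\D$ form a Gr\"obner basis of $J_\D$ for a reverse lexicographic order. Moreover, for every $r\ge1$, both $\F(I_\D^{\oplus r})$ and $\Rees(I_\D^{\oplus r})$ are Koszul Cohen--Macaulay normal domains, and $I_\D^{\oplus r}$ is of fiber type.
\end{Theorem}

\begin{proof}
The diagram is peelable by Theorem \ref{thm:weak} or Proposition \ref{prop:five}. Apply Theorem \ref{thm:peel}, Lemma \ref{lem:rees} and Lemma \ref{lem:standard}(b).
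\end{proof}

Finally, we pass to higher dimensions. An $n$-dimensional Ferrers diagram is \emph{standardizable} \cite[Definition 3.5]{LS25} if the following holds for every $d$: whenever $\bu,\bv\in\D$ first differ in position $d$ and $u_d<v_d$,
\begin{equation}\label{eq:std}
(u_1,\dots,u_d,\max\{u_{d+1},v_{d+1}\},\dots,\max\{u_n,v_n\})\in\D.
\end{equation}

\begin{Definition}
A Ferrers diagram $\D$ of dimension $n\ge3$ is \emph{weakly standardizable} if \eqref{eq:std} holds for $d\le n-3$, and every nonempty three-dimensional diagram obtained by fixing the first $n-3$ coordinates has the weak projection property.
\end{Definition}

Condition \eqref{eq:std} for $d=n-2$ forces these three-dimensional diagrams to have the projection property. So every standardizable diagram of dimension $n\ge3$ is weakly standardizable. Example \ref{ex:weak}(a), with leading coordinates equal to $1$ added, shows that the converse fails for every $n\ge3$.

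\begin{Theorem}\label{thm:main-n}
Let $\D$ be an $n$-dimensional Ferrers diagram that is weakly standardizable or peelable. Then, for every $r\ge1$, both $\F(I_\D^{\oplus r})$ and $\Rees(I_\D^{\oplus r})$ are Koszul Cohen--Macaulay normal domains, and $I_\D^{\oplus r}$ is of fiber type.
\end{Theorem}

\begin{proof}
By Lemmas \ref{lem:rees} and \ref{lem:standard}(b), it suffices to find a quadratic order. In the peelable case, use Theorem \ref{thm:peel}. In the weakly standardizable case, use induction on $n$, starting with Theorem \ref{thm:main}. For $n>3$, condition \eqref{eq:std} with $d=1$ is the join hypothesis of Proposition \ref{prop:stack}, and each nonempty $\D_i$ is weakly standardizable of dimension $n-1$.
\end{proof}

Theorem \ref{thm:nonKoszul} shows that a complete description of the Koszul diagrams must involve more than quadratic generation. We leave the following open.

\begin{Question}
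For which three-dimensional Ferrers diagrams is $\F(I_\D)$ Koszul? Is every such Koszul ring Cohen--Macaulay?
\end{Question}

\end{document}
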